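# Global gauge anomalies in coset models: a short proof of the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification, due to de Fromont, Gawędzki and Tauber, of global gauge anomalies in untwisted and twisted coset models. The anomaly is computed from one alternating form on a lattice. For $\mathfrak e_6$, the inspection of tables of subalgebras is replaced by a reduction to four subgroups of $SU(6)$. Three entries of the original lists are corrected.

## 1 Introduction

A Wess–Zumino–Witten (WZW) model with a compact simple target group $G=\tilde G/Z$ has the rigid symmetries $g\mapsto hg\,\omega(h)^{-1}$. Here $\tilde G$ is simply connected, $Z$ is a subgroup of its center $\tilde Z$, and $\omega$ is an automorphism of $\tilde G$. A right translation absorbs the inner part of $\omega$, so we take $\omega$ to be a diagram automorphism. Gauging these symmetries for $h$ in a closed connected subgroup $\tilde H\subset\tilde G$ produces a coset model. The coupling to gauge fields of [7, 8] is invariant under gauge transformations homotopic to the identity. Gawędzki, Suszek and Waldorf [5] showed that other gauge transformations may change the amplitudes by phases. The model is then called *anomalous*.

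De Fromont, Gawędzki and Tauber [4] classified the anomalous models, for all $Z$, all twists and all admissible levels, in three situations for the Lie algebras $\mathfrak h\subset\mathfrak g$ of $\tilde H\subset\tilde G$:

- $\mathfrak h=\mathfrak g$;
- $\mathfrak h$ is a regular semisimple subalgebra of $\mathfrak g$;
- $\mathfrak h$ is any semisimple subalgebra of $\mathfrak g=\mathfrak e_6$.

They noted that $\tilde H$ enters only through the group
$$C=\tilde Z\cap\tilde H .$$
They evaluated the anomaly for each Cartan type using phases taken from [3]. For $\mathfrak e_6$ they then went through the regular, R- and S-subalgebras, with embeddings drawn from Dynkin [2], Lorente and Gruber [10], and Minchenko [12].

We prove the whole classification without those embeddings. Sec. 2 derives a formula for the anomaly, and Sec. 3 evaluates it for every $C$, which includes the case $\mathfrak h=\mathfrak g$. Sec. 4 finds $C$ for the regular subalgebras of $A_r$ and $D_r$ by a shortened form of the block computation of [4]. The main simplification is in Sec. 5. There we determine directly which semisimple subgroups of $E_6$ contain the center, so that the other subgroups never have to be listed. In the main text each proposition follows its proof.

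Besides standard topology and representation theory, we use the general cohomological description of anomalies from [5] and the Borel–de Siebenthal theorem [1]. Both are stated where they are needed. The classical list of subalgebras of $\mathfrak g_2$ serves only to write out the final criterion as a table. The corrections to [4] appear in Remarks 1 and 2, where proposition numbers refer to its arXiv version.

## 2 No-anomaly condition

Let $\mathfrak t\subset\mathfrak g$ be the Cartan subalgebra used to define $\omega$. On $i\mathfrak t$ write $X\cdot Y=\mathrm{tr}(XY)$, normalized so that long roots have square 2. The coweight and coroot lattices satisfy $P^\vee\cdot Q^\vee\subset\mathbb Z$, and $X\mapsto e^{2\pi iX}$ identifies $P^\vee/Q^\vee$ with $\tilde Z$. We say that $X$ *represents* $e^{2\pi iX}$.

A Wess–Zumino amplitude of level $k\in\mathbb Z$ is a homomorphism $W$ from the smooth 2-cycles of $G$ to $U(1)$ such that
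$$W(\partial B)=\exp\Big[i\int_BH_k\Big],\qquad H_k=\tfrac{k}{12\pi}\,\mathrm{tr}\,(g^{-1}dg)^3 .$$
The level is *admissible* if such a $W$ exists, and we assume this throughout. For a field $g:\Sigma\to G$ on a closed oriented surface and a gauge field $A$, set
$$W(g,A)=W(g)\exp\Big[\tfrac{ik}{4\pi}\int_\Sigma\mathrm{tr}\big(g^{-1}dg\,\omega(A)+dg\,g^{-1}A+g^{-1}Ag\,\omega(A)\big)\Big].\tag{2.1}$$
Let $Z^\omega=\{x\in\tilde Z: x\,\omega(x)^{-1}\in Z\}$. Maps $h:\Sigma\to\tilde G/Z^\omega$ act by ${}^hg=hg\,\omega(h)^{-1}$ and ${}^hA=hAh^{-1}+h\,dh^{-1}$. By [5, Sec. 4], the ratio
$$\Phi(h,g)=W({}^hg,{}^hA)/W(g,A)$$
is independent of $A$ and is the value on $(h,g)_*[\Sigma]$ of a fixed character of $H_2(\tilde G/Z^\omega\times G)$. The coset model is non-anomalous when $\Phi(h,g)=1$ for all $g$ and all $h$ with values in $\Gamma=\tilde H/(Z^\omega\cap\tilde H)$.

**Reduction to a pairing.** Take $\Sigma=S^1\times S^1$, oriented by $d\sigma_1d\sigma_2$. For loops $h(\sigma_1)$ and $g(\sigma_2)$ with homotopy classes $x\in Z^\omega$ and $z\in Z$, put $\beta(x,z)=\Phi(h,g)$. This is multiplicative in $x$ and in $z$. The classes $x$ realized by loops in $\Gamma$ are exactly those of $C\cap Z^\omega$. So absence of anomalies requires $\beta=1$ on $(C\cap Z^\omega)\times Z$.

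This condition is also sufficient. A connected Lie group $L$ has $\pi_2(L)=0$, so Hopf's theorem gives $H_2(L)=\bigwedge^2\pi_1(L)$, generated by products $\gamma_1(\sigma_1)\gamma_2(\sigma_2)$ of loops. For $L=\Gamma\times G$ we may take each loop in one factor. One loop in each factor gives $\beta^{\pm1}$, and two loops in $G$ give $\Phi(1,g)=1$. Two loops in $\Gamma$ give
$$\Phi(h_1h_2,1)=\Phi(h_1,{}^{h_2}1)\,\Phi(h_2,1).$$
The first factor is a value of $\beta$ on $(C\cap Z^\omega)\times Z$. The second is 1 because the map $(h_2,1)$ factors through a circle.

**Amplitudes on the maximal torus.** Let $\Lambda\subset P^\vee$ be the lattice of representatives of elements of $Z$. The form $H_k$ vanishes on the maximal torus $T$ of $G$, so $W$ induces a character of $H_2(T)=\bigwedge^2\Lambda$. In other words,
$$\epsilon(N,M)=W\big(e^{i(\sigma_1N+\sigma_2M)}\big),\qquad N,M\in\Lambda,$$
is bimultiplicative and $\epsilon(M,M)=1$. Moreover,
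$$\epsilon(q,M)=(-1)^{k\,q\cdot M}\qquad\text{for }q\in Q^\vee.\tag{2.2}$$
To see this, fill the loop $e^{i\sigma_1q}$ by a disc $g_1$ in $\tilde G$ and let $g_2=e^{i\sigma_2M}$. On the solid torus use the Polyakov–Wiegmann identity
$$(g_1g_2)^*H_k=g_1^*H_k+g_2^*H_k-\tfrac k{4\pi}\,d\,\mathrm{tr}(g_1^{-1}dg_1\,dg_2\,g_2^{-1}).$$
The first two terms on the right vanish for dimensional reasons. By Stokes' theorem the third integrates to $\pi k\,q\cdot M$, which proves (2.2).

Amplitudes of such torus-valued fields were computed in [3, 6]. Identity (2.2) is the analogue of Toledano Laredo's constraint on commutators in extensions of loop groups [13, Sec. 3.2]. As there, it restricts the level. Since $\epsilon(pM,M)=1$ for every integer $p$,
$$kp\,M^2\in2\mathbb Z\qquad\text{whenever } M\in\Lambda,\ pM\in Q^\vee.\tag{2.3}$$
This is all we need to know about admissible levels.

**Evaluation of the pairing.** Take $h=e^{i\sigma_1X}$, $g=e^{i\sigma_2M}$ and $A=h^{-1}dh$, and put $Y=\omega(X)$. Then ${}^hA=0$ and $W({}^hg)=\epsilon(X-Y,M)$, while (2.1) gives $W(g,A)=e^{i\pi k(X+Y)\cdot M}$. By (2.2), the ratio of these expressions does not change when $Y$ alone is shifted by an element of $Q^\vee$. We have proved

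**Proposition 2.1.** *The coset model is non-anomalous if and only if $\beta=1$ on $(C\cap Z^\omega)\times Z$. For any representatives $X,Y,M$ of $x,\omega(x),z$,*
$$\beta(x,z)=\epsilon(X-Y,M)\,e^{-i\pi k\,(X+Y)\cdot M}.\tag{2.4}$$
*In particular, $\beta(x,z)=e^{-2\pi ik\,X\cdot M}$ if $\omega(x)=x$.*

This agrees with the criterion of [4], whose bihomomorphism is $\epsilon(N,M)e^{-i\pi kN\cdot M}$. The freedom to choose $Y$ in (2.4) makes the twisted cases short.

## 3 Cases with a given group $C$

In this section $\tilde H$ is any closed connected subgroup. For $\mathfrak h=\mathfrak g$ one sets $C=\tilde Z$.

### 3.1 Cases $A_1$, $B_r$, $C_r$, $\mathfrak e_7$, $\mathfrak e_8$, $\mathfrak f_4$, $\mathfrak g_2$

Here $\omega=Id$ and $|\tilde Z|\le2$. If $M$ represents a nontrivial $z\in Z$, then (2.3) gives $kM^2\in\mathbb Z$, so $\beta(z,z)=1$.

**Proposition 3.1.** *No coset model with one of these algebras $\mathfrak g$ is anomalous.*

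### 3.2 Cases $A_r$, $D_r$ with $r$ odd, and $\mathfrak e_6$

The center is cyclic of order $n=r+1,\ 4,\ 3$, respectively. It has a generator represented by a coweight $\theta$ with $\theta^2=u/n$, where $u=r,\ r,\ 4$ is prime to $n$.

*Untwisted case.* Generators of $C$ and $Z$ are represented by $n\theta/|C|$ and $n\theta/|Z|$. The no-anomaly condition therefore reads $knu/(|C||Z|)\in\mathbb Z$. The factor $u$ is prime to the denominator and may be dropped.

*Twisted case.* The nontrivial diagram automorphism inverts the center. Choose $X,M\in\mathbb Z\theta$ and $Y=-X$. Then $\beta=\epsilon(2X,M)=1$, because both arguments lie in the cyclic group $\Lambda\cap\mathbb Z\theta$.

**Proposition 3.2.** *For these algebras the twisted models are never anomalous. An untwisted model is non-anomalous if and only if $|C|\,|Z|$ divides $k\,|\tilde Z|$. For $\mathfrak h=\mathfrak g$ this means that $|Z|$ divides $k$.*

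### 3.3 Case $D_r$ with $r$ even

In an orthonormal basis $e_1,\dots,e_r$ we have $P^\vee=\mathbb Z^r\cup(\mathbb Z+\frac12)^r$, and $Q^\vee$ consists of the integer vectors with even sum. The nontrivial elements $v,s,s'$ of $\tilde Z\cong\mathbb Z_2^2$ are represented by
$$u_0=e_1,\qquad u_1=-\tfrac12(e_1+\dots+e_r),\qquad u_2=-u_0-u_1 .$$
They generate the subgroups denoted $Z_2$, $Z_1$, $Z_{diag}$ in [4], in this order. The scalar products are
$$u_0^2=1,\quad u_1^2=u_2^2=\tfrac r4,\quad u_0\cdot u_1=u_0\cdot u_2=-\tfrac12,\quad u_1\cdot u_2=\tfrac12-\tfrac r4.\tag{3.1}$$
If $Z$ contains $s$ or $s'$, then $kr/4\in\mathbb Z$ by (2.3).

If $Z=\tilde Z$, then (2.2) gives $\epsilon(u_0,u_1)^2=(-1)^k$. As the $u_j$ sum to zero,
$$\epsilon(u_0,u_1)=\epsilon(u_1,u_2)=\epsilon(u_2,u_0)=\eta\,i^k,\qquad\eta=\pm1.\tag{3.2}$$
In this case there are two amplitudes $W$. They differ by the nontrivial character of $H_2(G)=\bigwedge^2Z$, so they have opposite signs $\eta$. They are the $\pm$ theories of [4].

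*Untwisted case.* For nontrivial $x\in\tilde Z$ and $z\in Z$, Eq. (3.1) gives
$$\beta(x,z)=1\ \text{ if }x=z,\qquad\beta(x,z)=(-1)^k\ \text{ if }x\ne z.\tag{3.3}$$

*Twist exchanging $s$ and $s'$.* Since $v$ is fixed, (3.3) still holds for $x=v$. If $v\notin Z$, then $Z^\omega=\langle v\rangle$ and nothing more is needed. If $v\in Z$, then $Z^\omega=\tilde Z$. For $x=s$ choose $X=u_1$ and $Y=-u_2$, so that $X-Y=-u_0$. Then (2.4) gives $\beta(s,v)=1$ and, when $Z=\tilde Z$,
$$\beta(s,s)=\eta\,i^{-k}e^{-i\pi k(r-1)/2}=\eta .$$
Thus $\beta(\cdot,v)=1$. For $Z=\tilde Z$, the character $\beta(\cdot,s)$ takes the values $(-1)^k$, $\eta$, $(-1)^k\eta$ on $v,s,s'$.

*Other twists for $r=4$.* Now (3.1) and (3.2) are invariant under cyclic permutations of the $u_j$. Hence the other two twists of order 2 follow by cyclic relabelling.

Let $\omega_\pm$ be the twist of order 3 that sends the class of $u_j$ to that of $u_{j\pm1}$, with indices modulo 3. Choose $X=u_j$ and $Y=-u_{j\pm1}$, so that $X-Y=-u_{j\mp1}$. Taking $M=u_{j\mp1}$ gives $\beta(x,x\,\omega(x)^{-1})=1$. If $|Z|=2$, then $x\,\omega(x)^{-1}$ generates $Z$ for nontrivial $x\in Z^\omega$, so there is no anomaly. If $Z=\tilde Z$, it remains to take $M=u_j$, which gives $\beta(x,x)=\eta\,i^{\mp k}\,i^k$.

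**Proposition 3.3.** *For $\mathfrak g=D_r$ with $r$ even, the anomalous models are exactly the following.*

| $C$ | untwisted | twist exchanging $s$ and $s'$ |
|---|---|---|
| $\{1\}$ | none | none |
| $\langle v\rangle$ | $k$ odd, $Z\not\subset C$ | $k$ odd, $Z\not\subset\langle v\rangle$ |
| $\langle s\rangle$ | $k$ odd, $Z\not\subset C$ | $Z=\tilde Z$, $\eta=-1$ |
| $\langle s'\rangle$ | $k$ odd, $Z\not\subset C$ | $Z=\tilde Z$, $\eta=(-1)^{k+1}$ |
| $\tilde Z$ | $k$ odd, $Z\neq\{1\}$ | $k$ odd, $Z\not\subset\langle v\rangle$; or $Z=\tilde Z$, $\eta=-1$ |

*For $r=4$, the other twists of order 2 are obtained by permuting $v,s,s'$ cyclically. A model twisted by $\omega_\pm$ is anomalous if and only if $Z=\tilde Z$, $C\ne\{1\}$ and $\eta=-(\pm1)^k$.*

## 4 Regular subalgebras

It remains to find $C$ for $\mathfrak g=A_r$, $D_r$ and $\mathfrak e_6$. A regular semisimple subalgebra is, up to conjugation, one generated by the root spaces of a closed root subsystem. Those of $\mathfrak e_6$ are included in Sec. 5.

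For $A_r$ and $D_r$, join two indices $i,j$ when some root $\pm e_i\pm e_j$ belongs to $\mathfrak h$. Consider a connected component with $m$ indices, which we call a block. After sign changes of the $e_i$, needed only for $D_r$, the roots along a spanning tree have the form $e_i-e_j$. They generate $\mathfrak{su}(m)$, and with any further root of the block they generate $\mathfrak{so}(2m)$. So $\mathfrak h$ is a sum of blocks of these two kinds. Isolated indices count as blocks $\mathfrak{su}(1)=0$.

### 4.1 Regular semisimple subalgebras of $A_r$

Here $\tilde H=\prod SU(n_i)$ with $\sum n_i=r+1$. A scalar matrix $\zeta$ lies in $\tilde H$ exactly when $\zeta^{n_i}=1$ for all $i$. Hence $|C|=\gcd(n_i)$, and Proposition 3.2 gives

**Proposition 4.1.** *Let $r+1=pq$ and $Z\cong\mathbb Z_p$. The untwisted model with $\mathfrak h=\bigoplus\mathfrak{su}(n_i)$, where $n_i\ge1$ and $\sum n_i=r+1$, is non-anomalous if and only if $\gcd(n_i)$ divides $kq$.*

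### 4.2 Regular semisimple subalgebras of $D_r$

Now
$$\mathfrak h=\bigoplus_i\mathfrak{su}(n_i)\oplus\bigoplus_j\mathfrak{so}(2m_j),\qquad n_i\ge1,\quad m_j\ge2,\quad\sum n_i+\sum m_j=r.\tag{4.1}$$
Even numbers of sign changes belong to the Weyl group. So $\mathfrak h$ is conjugate to the standard block embedding or to its image under $e_r\mapsto-e_r$. We call these the first and the second embedding. The descriptions of $P^\vee$, $Q^\vee$ and $v$ in Sec. 3.3 also hold for odd $r$.

Central elements of $\tilde H$ lie in its maximal torus, so $C$ is represented by the coweights in the span of the roots of $\mathfrak h$. For the first embedding, these are the coweights whose coordinates sum to zero on each $\mathfrak{su}$ block. Among them there is:

- an integer vector with odd sum exactly when there is an $\mathfrak{so}$ block;
- a half-integer vector exactly when all $n_i$ are even.

If there is no $\mathfrak{so}$ block, such a half-integer vector differs from $u_1$ by an integer vector with sum $r/2$. Passing to the second embedding exchanges the two half-integer classes. This proves

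**Proposition 4.2.** *For the subalgebra (4.1), the group $C$ is as follows.*

| | no $\mathfrak{so}$ block | some $\mathfrak{so}$ block |
|---|---|---|
| some $n_i$ odd | $\{1\}$ | $\langle v\rangle$ |
| all $n_i$ even | $\langle s\rangle$ or $\langle s'\rangle$ | $\tilde Z$ |

*In the lower left entry $r$ is even. There the first embedding gives $\langle s\rangle$ for even $r/2$ and $\langle s'\rangle$ for odd $r/2$, and the second gives the other group. The anomalous models are those listed for this $C$ in Propositions 3.2 and 3.3.*

**Examples.** For odd $r$, Eq. (2.3) forces $k$ to be even when $|Z|=4$. So an untwisted model is anomalous exactly when all $n_i$ are even and $|Z|$ does not divide $k$. For $r=4$, the only nonzero regular subalgebras with $C=\{1\}$ are $A_1$ and $A_2$. All the others retain the anomalies of the twists $\omega_\pm$.

**Remark 1.** These results agree with Propositions 4.1–4.6 of [4] except in two entries.

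(a) Proposition 4.4 there lists the twisted $-$ theory as non-anomalous for all $k$ when $r/2$ is even and $\mathfrak h$ is the second embedding in our lower left entry. Since $C=\langle s'\rangle$, this holds only for odd $k$, the case discussed in the text preceding that proposition.

(b) In Proposition 4.6 there, the anomalous theory for the twist $\omega_4^{-1}=\omega_-$ should have the sign $(-1)^{k+1}$, as it does in Proposition 3.11 of the same paper.

## 5 Arbitrary semisimple subalgebras

### 5.1 Semisimple subalgebras of $\mathfrak e_6$

By Proposition 3.2, a model with $\tilde G=E_6$ is anomalous exactly when it is untwisted, $Z=\tilde Z\cong\mathbb Z_3$, $3\nmid k$ and $\tilde Z\subset\tilde H$. We have to decide when the last condition holds.

The extended Dynkin diagram has a central node $\alpha_3$ and three arms $(\alpha_1,\alpha_2)$, $(\alpha_5,\alpha_4)$, $(\alpha_0,\alpha_6)$. Each arm is written from its free end, and $\alpha_0$ is the lowest root. The arms define a homomorphism $SU(3)^3\to E_6$. The centers of its three factors are generated by $e^{2\pi i\mu_j}$, where
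$$\mu_1=\tfrac13(\alpha_1+2\alpha_2),\qquad\mu_2=\tfrac13(\alpha_5+2\alpha_4),\qquad\mu_3=\tfrac13(\alpha_0+2\alpha_6).$$
Each $\mu_j$ has product $-\frac23$ with $\alpha_3$ and integer products with the other nodes. Hence, for integers $a_j$,
$$\sum a_j\mu_j\in P^\vee\iff3\ \Big|\ \sum a_j,\qquad\text{and}\qquad\mu_1+\mu_2+\mu_3=-\alpha_3\in Q^\vee.\tag{5.1}$$

The chain $\alpha_1,\dots,\alpha_5$ gives a subgroup $SU(6)$, in which the coweight $\theta=\mu_1-\mu_2$ is $\frac13\mathrm{diag}(1,1,-2,-2,1,1)$. So $\tilde Z$ is generated by the scalar matrix $z=e^{2\pi i/3}$ of $SU(6)$. This matrix lies in each of the subgroups
$$SU(6),\qquad SU(3)\times SU(3),\qquad\{g\oplus g:g\in SU(3)\},\qquad\{S^2g:g\in SU(3)\}.\tag{5.2}$$
Denote their Lie algebras by $A_5$, $2A_2$, $A_2^{(2)}$ and $A_2^{(5)}$. A superscript gives the Dynkin index when it is not 1.

Conversely, suppose that $\mathfrak h\neq\mathfrak e_6$ is semisimple and $z\in\tilde H$. Choose an ideal $\mathfrak k\subset\mathfrak h$ that is minimal among those whose connected group $K$ contains $z$. We show that $K$ is conjugate to one of the groups (5.2).

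*Step 1: the type of $K$.* The preimages of $z$ in the universal cover $\hat K$ are central, and one of them, $\hat z$, has order a power of 3. By minimality, $\hat z$ has a nontrivial component in every simple factor. So every factor has a center of order divisible by 3. Since the rank is at most 6 and $\mathfrak k\neq\mathfrak e_6$, the group $\hat K$ is $SU(6)$ or $SU(3)^m$.

*Step 2: $K$ commutes with a non-central element of $E_6$.* If $\hat K$ has several factors, take the image of the first component of $\hat z$. If this image were 1, the remaining factors would contain $z$. If it were $z^{\pm1}$, the first factor would contain $z$. Both contradict minimality. If $K$ is simple, the dimension count of Appendix A shows that it fixes a nonzero vector of $\mathfrak e_6$. It then commutes with a one-parameter subgroup.

*Step 3: $K$ is conjugate into $SU(6)$.* By Step 2, $K$ lies in the identity component of the centralizer of a non-central element. This is a proper closed connected subgroup of maximal rank. By Borel and de Siebenthal [1], the Lie algebra of such a subgroup is conjugate into one of the standard subalgebras
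$$D_5\oplus\mathfrak u(1),\qquad A_5\oplus A_1,\qquad3A_2 .$$
In the first case $K$ would lie in the image of $Spin(10)$, which has no central element of order 3. In the second case $\mathfrak k$ projects trivially to $A_1$ by Step 1, so $\mathfrak k\subset A_5$.

In the third case $\hat K=SU(3)^m$, and the inclusion lifts to $(f_1,f_2,f_3):\hat K\to SU(3)^3$. A nontrivial $f_j$ is a projection onto one factor followed by an automorphism, so it sends $\hat z$ to a nontrivial central element. If all three were nontrivial, $z$ would be represented by $\sum a_j\mu_j$ with $a_j=\pm1$. By (5.1) the $a_j$ would be equal and $z$ would be 1. So $\mathfrak k$ lies in the sum of two arms, and hence in the $A_5$ that they generate together with $\alpha_3$. The roots of this $A_5$ are those orthogonal to the free end of the remaining arm. Since the Weyl group is transitive on roots, it is conjugate to the standard $A_5$.

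*Step 4: subgroups of $SU(6)$.* The semisimple group $K$ acts with determinant 1 on each irreducible summand of $\mathbb C^6$. It contains the scalar $e^{2\pi i/3}$, so each summand has dimension 3 or 6.

If there are two summands, then $K\subset SU(3)\times SU(3)$, and by Step 1 both projections are onto. So $K$ is the whole product or the graph of an automorphism of $SU(3)$. That automorphism fixes the center because $z\in K$, and is therefore inner.

If $\mathbb C^6$ is irreducible, then either $K=SU(6)$, or $\hat K=SU(3)^m$ with $3^m\le6$. In the latter case $m=1$ and the representation is $S^2\mathbb C^3$ or its dual, and these have the same image. We have proved

**Proposition 5.1.** *A coset model with $\mathfrak g=\mathfrak e_6$ and semisimple $\mathfrak h$ is anomalous if and only if both of the following hold:*

1. *it is untwisted, $Z=\tilde Z$ and $3\nmid k$;*
2. *$\mathfrak h=\mathfrak e_6$, or $\mathfrak h$ has an ideal conjugate to $A_5$, $2A_2$, $A_2^{(2)}$ or $A_2^{(5)}$.*

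**The explicit list.** The proper subalgebras in condition 2 are the sums $\mathfrak k\oplus\mathfrak l$, where $\mathfrak k$ is one of the four algebras and $\mathfrak l$ is a semisimple subalgebra, possibly zero, of its centralizer. We find the centralizers by taking invariants in
$$\mathfrak e_6^{\mathbb C}=\mathfrak{sl}_6\oplus\mathfrak{sl}_2\oplus\big(\textstyle\bigwedge^3\mathbb C^6\otimes\mathbb C^2\big).\tag{5.3}$$

- For $A_5$ and $A_2^{(5)}$ only $\mathfrak{sl}_2$ survives. Indeed, $\mathbb C^6$ is irreducible, and $\bigwedge^3S^2\mathbb C^3$ is the sum of $S^3\mathbb C^3$ and its dual.
- For $2A_2$ the invariants have dimension $1+3+4=8$, so the centralizer is the $A_2$ of the third arm.
- For $A_2^{(2)}$ write $\mathbb C^6=\mathbb C^3\otimes U$. The invariants are $\mathfrak{sl}(U)\oplus\mathfrak{sl}_2\oplus(S^3U\otimes\mathbb C^2)$. This reductive algebra has rank 2 and dimension 14, so it is $\mathfrak g_2$.

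The nonzero proper semisimple subalgebras of $\mathfrak{su}(3)$ are $\mathfrak{su}(2)$ and $\mathfrak{so}(3)$. The conjugacy classes of semisimple subalgebras of $\mathfrak g_2$ are those in the last row below ([2]; see also [11, Sec. 4]). Types and indices distinguish all the resulting sums, so we obtain

**Proposition 5.2.** *Exactly 17 conjugacy classes of semisimple subalgebras satisfy condition 2. They are $\mathfrak e_6$ and the following sums $\mathfrak k\oplus\mathfrak l$.*

| $\mathfrak k$ | $\mathfrak l$ |
|---|---|
| $A_5$ | $0,\ A_1$ |
| $A_2^{(5)}$ | $0,\ A_1$ |
| $2A_2$ | $0,\ A_1,\ A_1^{(4)},\ A_2$ |
| $A_2^{(2)}$ | $0,\ A_1,\ A_1^{(3)},\ A_1^{(4)},\ A_1^{(28)},\ A_1\oplus A_1^{(3)},\ A_2,\ \mathfrak g_2$ |

The regular ones are the six with all indices equal to 1:
$$\mathfrak e_6,\quad A_5\oplus A_1,\quad A_5,\quad 3A_2,\quad 2A_2\oplus A_1,\quad 2A_2 .$$
Every regular subalgebra of one of these types is on the list, because it contains a regular $2A_2$ and the group of any regular $2A_2$ contains $\tilde Z$. To check the last claim, note from (5.3) that the Weyl group of $A_5$ is transitive on the twenty roots having product $-1$ with $\alpha_0$. So one $A_2$ can be moved to the third arm. The other is orthogonal to it and is then the $j$-th arm, with $j=1$ or 2. Finally, $\mu_j-\mu_3$ is a coweight of square $\frac43$, so it represents a generator of $\tilde Z$.

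**Remark 2.** Sixteen of these classes are those of Propositions 4.7, 5.1 and 5.2 of [4]. There $A_2^{(2)}$ is written $A_2(\iota_2)$, and $A_2^{(5)}$ is the $A_2$ with $\mathcal R(A_2)=A_5$. The class $A_2^{(2)}\oplus A_1^{(28)}$ is missing from those lists. It has to be added, since it contains the anomalous subalgebra $A_2(\iota_2)$.

### 5.2 Examples in classical Lie algebras

The same steps cover the nonregular examples of [4]. For $\mathfrak g=A_4$, an anomaly requires $|C|=5$. The universal cover of a semisimple $\tilde H$ then has a central element of order 5, which in rank at most 4 forces $\mathfrak h=\mathfrak g$.

For $\mathfrak g=A_5$, Eq. (2.3) makes $k$ even whenever $|Z|$ is even. So an untwisted model is anomalous exactly when 3 divides $|Z|$ and $|C|$ but not $k$. By Steps 1 and 4 and Schur's lemma, the semisimple subalgebras with $|C|$ divisible by 3 are $A_5$, $2A_2$, $A_2^{(5)}$, $A_2^{(2)}$ and $A_2^{(2)}\oplus\mathfrak{su}(U)$.

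## 6 Conclusions

Propositions 3.1–3.3 decide whether a coset model is anomalous once $\tilde Z\cap\tilde H$ is known. Secs. 4 and 5 determine this group for the regular semisimple subalgebras of $A_r$ and $D_r$ and for all semisimple subalgebras of $\mathfrak e_6$. Together they give the full classification of [4], with the three corrections noted above. As in [4], the worldsheets are closed, and the nonregular subalgebras of $A_r$ and $D_r$ are not enumerated for general $r$.

## Appendix A. Invariant vectors

Finding a fixed vector in the adjoint representation is a standard way to locate a subgroup of an exceptional group; see for example [9]. The trace comparison below is a computation of Dynkin's index [2].

**Proposition A.1.** *A connected subgroup $K\subset E_6$ of type $A_5$ or $A_2$ that contains $\tilde Z$ fixes a nonzero vector of $\mathfrak e_6$.*

*Proof.* Let $\mathfrak m$ be the complexified orthogonal complement of $\mathfrak k$ in $\mathfrak e_6$, and suppose that it has no trivial summand. The central subgroup of order 3 of $\hat K$ maps onto $\tilde Z$, so it acts trivially on $\mathfrak m$.

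For $A_5$ we have $\dim\mathfrak m=43$. The nontrivial irreducible representations of $SU(6)$ of dimension at most 43 have dimensions 6, 15, 20, 21 and 35. Only those of dimensions 20 and 35 are trivial on $\mathbb Z_3$. Since 5 does not divide 43, this is a contradiction.

For $A_2$ we have $\dim\mathfrak m=70$. Let $V_{a,b}$ be the irreducible representation with highest weight $(a-1,b-1)$, and let $\lambda=\frac13\mathrm{diag}(1,1,-2)$. The formulas for the dimension and the quadratic Casimir give
$$\dim V_{a,b}=\tfrac12ab(a+b),\qquad\mathrm{Tr}_{V_{a,b}}\lambda^2=\tfrac1{18}(a^2+ab+b^2-3)\dim V_{a,b}.$$
The center acts trivially on $V_{a,b}$ exactly when $a\equiv b \pmod 3$. As $\mathfrak m$ is self-dual, it is a sum of modules $V_{a,a}$ and $V_{a,b}\oplus V_{b,a}$. The nontrivial ones of dimension at most 70 are:

| $(a,b)$ | $(2,2)$ | $(1,4)$ | $(3,3)$ | $(1,7)$ | $(4,4)$ | $(2,5)$ |
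|---|---|---|---|---|---|---|
| dimension | 8 | 20 | 27 | 56 | 64 | 70 |

Reducing modulo 4 shows that the only decompositions of 70 are $70$ and $27+27+8+8$. Adding $\mathfrak k^{\mathbb C}=V_{2,2}$, we find that the trace of $(\mathrm{ad}\,\lambda)^2$ on $\mathfrak e_6^{\mathbb C}$ is
$$4+2\cdot70=144\qquad\text{or}\qquad3\cdot4+2\cdot36=84 .$$
On the other hand, $e^{2\pi i\lambda}=z^{\pm1}$ in $E_6$. So $\lambda$ is conjugate to an element of $\pm\theta+Q^\vee$, and $\mathrm{tr}\,\lambda^2\in\frac43+\mathbb Z$. The Killing form of $\mathfrak e_6$ is $24\,\mathrm{tr}$, so the same trace lies in $32+24\mathbb Z$. Neither 144 nor 84 does. ∎
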